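\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\tmu}{\tilde\mu}

\title{Exact Approximation Ratios for Scheduling\\ by Expected Remaining Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the M/G/1 queue with hidden job sizes, the Gittins policy is the best online policy for mean response time. Two simpler rules are standard. \emph{SERPT} serves the job of least expected remaining size, and \emph{M-SERPT} does the same but never lets a job's priority improve. Scully, Harchol-Balter, and Scheller-Wolf [SIGMETRICS 2020] placed the approximation ratio of M-SERPT between $2$ and $5$ and conjectured that it is $2$.

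\smallskip
We disprove the conjecture and determine the ratio. It is the supremum of an explicit family of rational functions, and it lies in $(2.073,2.077]$. We also determine the ratio of foreground-background scheduling under increasing mean residual life, which lies in $(2.069,2.07]$. Finally, we identify the ratio of SERPT with the value of an explicit variational problem, which lies in $(2.077,2.1]$. In particular, SERPT is strictly worse than M-SERPT in the worst case.

\smallskip
The lower bounds adapt the programming-and-cascade construction that Vakilian introduced for the median rule in distributional paging. The upper bounds show that no size law is worse than such a cascade.
\end{abstract}

\section{Introduction}

A server receives jobs whose sizes it cannot see. It knows the law of the size $X$ and each job's \emph{age}, meaning the service the job has received so far. It may preempt at no cost, and it wants to minimize mean response time.

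Under Poisson arrivals the best online policy, $\opt$, is the Gittins policy~\cite{gittins,SH}. Its priority at each age is the solution of a separate optimization problem, so one would like to use a plain statistic of the remaining size instead. SERPT gives a job of age $a$ the rank $r(a)=\E[X-a\mid X>a]$ and serves the job of least rank. M-SERPT uses the rank $\max_{b\le a}r(b)$. When $r$ is nondecreasing, the law has \emph{increasing mean residual life} (IMRL). The natural rule is then foreground-background (FB), which serves the youngest job.

The \emph{approximation ratio} of a rule is the supremum, over size laws and stable loads, of its mean response time divided by that of $\opt$. Scully, Harchol-Balter, and Scheller-Wolf~\cite{SHS} proved that the ratio of M-SERPT is between $2$ and $5$, and conjectured that it is $2$~\cite[Conjecture 8.1]{SHS}. They also asked how SERPT compares with M-SERPT, and conjectured that its ratio is finite.

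\paragraph{Our contribution.}
We give matching upper and lower bounds for all three rules. The main result refutes the conjectured value $2$.

\begin{theorem}\label{thm:M}
The approximation ratio of M-SERPT equals
\begin{equation}\label{eq:kM}
\kappa_\rM=\sup\ \frac{\sum_{i<m}(1-r_i^2)\,(c_i/\gamma-\frac12)}{1-\gamma+\sum_{i<m}\bigl[(1-r_i^2)\,c_i/(2\gamma)-(1-r_i)\bigr]},
\end{equation}
where the supremum is over $m\ge1$ and $1=c_0>c_1>\dots>c_m=\gamma>0$, and $r_i=c_{i+1}/c_i$. Moreover, $2.073<\kappa_\rM\le2.077$.
\end{theorem}

For $m=1$ the fraction is $2-\gamma$, which recovers the known lower bound. Larger $m$ takes it past $2$.

\begin{theorem}\label{thm:F}
Over IMRL laws, the approximation ratios of FB, SERPT, and M-SERPT all equal
\[
\kappa_\FB=\sup_{0<\gamma<1}\frac{2/\gamma-2+\ln\gamma}{1/\gamma-\gamma+\ln\gamma}.
\]
Moreover, $2.069<\kappa_\FB\le2.07$.
\end{theorem}

\begin{theorem}\label{thm:S}
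The approximation ratio of SERPT equals the constant $\kappa_\rS$ of Definition~\ref{def:block}. Moreover, $2.077<\kappa_\rS\le2.1$.
\end{theorem}

\begin{corollary}
We have $2<\kappa_\FB<\kappa_\rM<\kappa_\rS$. Thus making SERPT monotone strictly improves its worst case.
\end{corollary}

We do not have closed forms for these suprema. The stated enclosures are proved in Appendix~\ref{app:num}.

\begin{table}[h]
\centering
\begin{tabular}{@{}lllcc@{}}
\toprule
Size laws & Policy & Reference & Upper & Lower\\
\midrule
All & M-SERPT & Scully et al.~\cite{SHS} & $5$ & $2$\\
 & & \textbf{Theorem~\ref{thm:M}} & $\kappa_\rM\le2.077$ & $\kappa_\rM>2.073$\\
\midrule
IMRL & FB & \cite{SHS} and \cite{AA} & $5$ & $>1$\\
 & & \textbf{Theorem~\ref{thm:F}} & $\kappa_\FB\le2.07$ & $\kappa_\FB>2.069$\\
\midrule
All & SERPT & \textbf{Theorem~\ref{thm:S}} & $\kappa_\rS\le2.1$ & $\kappa_\rS>2.077$\\
\bottomrule
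\end{tabular}
\caption{Approximation ratios relative to the Gittins policy.}
\end{table}

\subsection{Technical Overview}

Our starting point is Vakilian's tight lower bound for the median rule in distributional paging~\cite{V}. That proof has two parts. A \emph{programming lemma} hides a prescribed residual law in a branch of probability $\delta$, which conditioning on age then exposes. A \emph{cascade} of blocks misleads the rule in the same way many times, while a simple online policy stays cheap and boundary costs wash out.

\paragraph{Misleading a mean.}
We stretch the rare branch by a factor $1/\delta$. It then carries a fixed share $\gamma$ of the load, however few jobs enter it. Its presence inflates the expected remaining size of the common jobs, so the rule preempts them when they are about to finish.

For example, let the common jobs be exponential, truncated so that their load is $1-\gamma$. The rare branch makes the rule treat them by FB, at cost $2/\gamma-2+\ln\gamma$. Serving them in arrival order costs $1/\gamma-\gamma+\ln\gamma$. The ratio exceeds $2$ once $\ln(1/\gamma)>2(1-\gamma)$. The rare jobs have a cost of their own, so we program a scaled copy of the same construction inside their branch, and repeat.

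\paragraph{Why cascades are worst.}
Plot a job's survival probability against the load that lies beyond its age. The Gittins policy is governed by the convex minorant of this curve, and we treat each linear piece of the minorant as a block. Blocks interact, because older jobs can regain priority and delay younger ones. We show that this interaction never raises the ratio above that of the worst single block. The argument loses nothing when the blocks are far apart in scale, as they are in a cascade.

\subsection{Related Work}

\paragraph{Simple scheduling rules.}
The closest work is~\cite{SHS}. Its upper bound splits the ages into the hills and valleys of the Gittins rank, and our minorant gives the same split. That proof bounds waiting and residence times separately, whereas we keep them together. SERPT is recommended on numerical grounds in~\cite{real}; we know of no published bound on its ratio. Our inputs from queueing theory are the SOAP formula~\cite{SOAP} and the relevant-work identities of Scully, Grosof, and Harchol-Balter~\cite{SGH}. The structure of the Gittins rank is studied in~\cite{AAR}.

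\paragraph{Lower bounds.}
FB was once claimed to be optimal under IMRL~\cite{RSY}, and Aalto and Ayesta~\cite{AA} gave a counterexample. The lower bound of $2$ in~\cite[Section 7]{SHS} already uses very rare, very large jobs to provoke a bad preemption. The programming and block repetition come from~\cite{V}, which does not treat queues.

\section{Preliminaries}

\paragraph{The queue and the benchmark.}
Rescale time so that the arrival rate is $1$. Sizes are positive, the load is $\rho=\E[X]<1$, and $\varepsilon=1-\rho$. Write $N_\pi$ for the mean response time of a policy $\pi$. We have $N_\opt\le N_\pi$ for every online $\pi$, and $N_\opt<\infty$ by comparison with processor sharing.

Rank policies break ties by arrival order. As in~\cite{SOAP}, rank functions are assumed piecewise monotone and piecewise differentiable, so that the policies are well defined. Atoms are allowed.

\paragraph{Load coordinates.}
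The \emph{position} of a job of age $a$ is $t=\int_a^\infty\Pr[X>b]\,db$. It falls from $\rho$ toward $0$ as the job ages. The \emph{profile} is $F(t)=\Pr[X>a]$, with $F(0)=0$. It is nondecreasing and left-continuous, hence lower semicontinuous. Also $F(\rho)=1$ and $da=-dt/F(t)$. Put
\[
\hat t=t+\varepsilon,\qquad \mu(t)=F(t)/t,\qquad \tmu(t)=\min_{t\le u\le\rho}\mu(u),
\]
with $\mu(0)=0$. SERPT serves the job of largest $\mu$, and M-SERPT the job of largest $\tmu$. The law is IMRL exactly when $\mu$ is nondecreasing.

For $\theta>0$, a job at position $t$ first drops below priority $\theta$ at
\[
s_\theta(t)=\sup\{u\in(0,t]:\mu(u)<\theta\},
\]
where $\sup\emptyset=0$. Abbreviate $s_\theta=s_\theta(\rho)$. The map $\theta\mapsto s_\theta(t)$ is nondecreasing and left-continuous. Its right limit $s_{\theta+}(t)$ is the largest $u\le t$ with $\mu(u)\le\theta$. Left-continuity of $F$ gives
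\begin{equation}\label{eq:cross}
F(s_\theta(t))\le\theta s_\theta(t),
\end{equation}
with equality when $F$ is continuous and $\theta\le\mu(t)$.

\paragraph{Two published formulas.}
We state both in load coordinates. The translation uses one identity. If a job receives service $Y$ within an interval of positions $(u,v]$, then $\E[Y^2]/2=\int_u^v(t-u)\,dt/F(t)$.

\begin{theorem}[{\cite[Theorem 5.5 and Appendix C]{SOAP}}]\label{thm:soap}
For a job of size $x$, let $\Theta(a)$ be the infimum of $\mu$ over the ages in $[a,x)$, and let $\Theta=\Theta(0)$. Its mean response time under SERPT is
\[
\frac{W(\Theta)}{\hat s_\Theta\,\hat s_{\Theta+}}+\int_0^x\frac{da}{\hat s_{\Theta(a)+}},
\qquad\text{where } W(\theta)=\int_0^\rho\frac{t-s_\theta(t)}{F(t)}\,dt .
\]
If the infimum $\Theta$ is not attained, $W(\Theta)/\hat s_\Theta$ is replaced by its right limit, which is no larger. The same holds for any rank policy, with the reciprocal rank replacing $\mu$ in the definitions of $\Theta$ and $s$.
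\end{theorem}

Let $F_\theta(t)=\min_{0\le u\le t}\{F(u)+\theta(t-u)\}$, and let $u_\theta(t)$ be a minimizer. For each $t$, and all but countably many $\theta$, the minimizer is unique and $\partial_\theta F_\theta(t)=t-u_\theta(t)$. It is the position at which the job's Gittins rank first exceeds $1/\theta$.

\begin{theorem}[\cite{SGH}; see also \cite{SH}]\label{thm:wine}
\[
N_\opt\ge\int_0^\infty\frac1{\varepsilon+u_\theta(\rho)}\int_0^\rho\frac{t-u_\theta(t)}{F(t)}\,dt\,d\theta .
\]
\end{theorem}

This combines two results of~\cite{SGH}, with $\theta=1/r$. The mean number of jobs is the integral of the mean $r$-relevant work against $dr/r^2$. The work decomposition law bounds that mean work from below by the integrand above.

\section{Lower Bounds from a Cascade of Blocks}

We first write the cost of each rule as an integral over positions. We then define blocks and show that a cascade realizes the cost ratio of any one block.

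\subsection{The Cost of a Position}

For $0\le\sigma\le t$ and $s\ge0$, define
\[
g(t,\sigma,s)=\frac t{\hat s}+\frac{(t-\sigma)s}{\hat s^2}=\frac\sigma{\hat s}+(t-\sigma)p(s),
\qquad p(s)=\frac2{\hat s}-\frac\varepsilon{\hat s^2}.
\]
Since $p'(s)=-2s/\hat s^3$, the function $g$ is nonincreasing in both $\sigma$ and $s$. Also $g(t,s,s)=\hat t\,p(s)-1$. Put
\[
U_\rS(t)=\int_0^{\mu(t)}g(t,s_\theta(t),s_\theta)\,d\theta,\qquad
U_\rM(t)=\int_0^{\tmu(t)}g(t,s_\theta,s_\theta)\,d\theta+\frac{F(t)-t\tmu(t)}{\hat s_{\tmu(t)+}} .
\]
We have $s_\theta\le u$ when $\theta\le\tmu(u)$, and $s_\theta\ge u$ otherwise. So for $w\le t$, Fubini's theorem gives
\begin{equation}\label{eq:Q}
\int_0^{\tmu(w)}g(t,s_\theta,s_\theta)\,d\theta=\tmu(w)\,g(t,w,w)+\hat t\,Q(w),
\qquad Q(w):=2\int_0^w\frac{u\tmu(u)}{\hat u^3}\,du .
\end{equation}

\begin{lemma}\label{lem:cost}
Let $\pi\in\{\rS,\rM\}$ denote SERPT or M-SERPT.
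\begin{enumerate}
\item[(a)] $N_\pi\le\int_0^\rho U_\pi/F\,dt$.
\item[(b)] If $F$ is continuous, then $N_\pi\ge\int_{\{\mu\le\mu(\rho)\}}U_\pi/F\,dt$.
\item[(c)] If the law is IMRL, then $U_\rS=U_\rM$ and $N_\FB=\int_0^\rho U_\rM/F\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider SERPT. Fix $t$, let $a$ be the corresponding age, and write $s=s_\theta$, $s_+=s_{\theta+}$, and $\sigma=s_\theta(t)$. Then $\Pr[\Theta<\theta]=F(s)$ and $\Pr[X>a,\ \Theta(a)<\theta]=F(\sigma)$. Averaging Theorem~\ref{thm:soap} over $X$ gives $N_\rS\le\int I/F\,dt$, where
\[
I(t)=\int_{[0,\mu(t)]}\frac{t-\sigma}{\hat s\,\hat s_+}\,dF(s)+\int_{[0,\mu(t)]}\frac{dF(\sigma)}{\hat s_+}
\]
and both are Stieltjes integrals in $\theta$.

Both integrands are nonnegative and nonincreasing in $\theta$. By \eqref{eq:cross}, replacing $F(s)$ by $\theta s$ and $F(\sigma)$ by $\theta\sigma$ can therefore only increase $I$. Let $\Phi=(t-\sigma)/\hat s$. The product rule, including jumps, reads
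\[
-d\Phi=\frac{(t-\sigma)\,ds}{\hat s\,\hat s_+}+\frac{d\sigma}{\hat s_+}.
\]
Since $\Phi(\mu(t)+)=0$, integration by parts gives
\[
I(t)\le\int_0^{\mu(t)}\Bigl[\frac{(t-\sigma)s}{\hat s^2}+\frac\sigma{\hat s}\Bigr]d\theta-\int_{[0,\mu(t)]}\theta\,d\Phi
=\int_0^{\mu(t)}\Bigl[\frac{(t-\sigma)s}{\hat s^2}+\frac\sigma{\hat s}+\Phi\Bigr]d\theta=U_\rS(t).
\]

For M-SERPT, repeat the argument with $\tmu$. Now $\sigma=s$ for $\theta\le\tmu(t)$, and $\sigma=t$ for larger $\theta$. The total mass of $dF(\sigma)$ is $F(t)$, which exceeds that of $d(\theta\sigma)$ on $[0,\tmu(t)]$ by $F(t)-t\tmu(t)$. Adding this amount to $d(\theta\sigma)$ as an atom at $\tmu(t)$ produces the last term of $U_\rM$. This proves (a).

Suppose $F$ is continuous. For each $\theta$, an unattained infimum $\Theta=\theta$ occurs for at most one size, and hence with probability zero. The exception in Theorem~\ref{thm:soap} matters only at the countably many jumps of a monotone function. Thus $N_\pi=\int I/F\,dt$. When $\mu(t)\le\mu(\rho)$, every use of \eqref{eq:cross} above is an equality, which proves (b).

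Under IMRL we have $\tmu=\mu$, so $U_\rS=U_\rM$. By Theorem~\ref{thm:soap}, a job that finishes at position $u$ has mean response time $\int_u^\rho\hat t\,dt/(\hat u^2F(t))$ under FB. Hence $N_\FB$ is the integral against $dt/F(t)$ of
\[
\hat t\int_{[0,t)}\frac{dF(u)}{\hat u^2}=\frac{F(t)}{\hat t}+2\hat t\int_0^t\frac{F(u)}{\hat u^3}\,du .
\]
This equals $U_\rM(t)$ by \eqref{eq:Q} with $w=t$.
\end{proof}

\subsection{Blocks}

\begin{definition}\label{def:block}
A \emph{block} consists of a number $\gamma\in(0,1)$ and a nondecreasing left-continuous function $f$ on $(\gamma,1]$ with $c\le f(c)\le1$. It is a \emph{staircase} if $f(c)=\min(R\cap[c,1])$ for some closed set $R\subseteq[\gamma,1]$ containing $1$. The staircase $f(c)=c$ is the \emph{plateau}. Define
\begin{gather*}
B(f)=\int_\gamma^1\frac{c/\gamma-1+f}{f}\,dc,\qquad
C_\rM(f)=\int_\gamma^1\frac{2c/\gamma-c/f}{f}\,dc,\\
C_\rS(f)=\int_\gamma^1\frac{2c/\gamma-1+f-c+A(c)}{f}\,dc,\qquad
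A(c)=\int_\gamma^c\Bigl(\inf_{u\le w\le c}\frac{f(w)}w-1\Bigr)du .
\end{gather*}
Let $\kappa_\rS$ be the supremum of $C_\rS/B$ over all blocks.
\end{definition}

On plateaus, $C_\rS/B=C_\rM/B$ is the fraction in Theorem~\ref{thm:F}. Since $A(c)\le(c-\gamma)(f/c-1)$, every block satisfies
\begin{equation}\label{eq:A}
A(c)\le(1-\gamma)(f(c)-c).
\end{equation}

\begin{lemma}\label{lem:finite}
The supremum $\kappa_\rS$ is approached by blocks that take finitely many values. The supremum of $C_\rM/B$ over staircases is approached with $R$ finite, and it equals $\kappa_\rM$.
\end{lemma}

\begin{proof}
Round $f$ up to an integer power of $1+\xi$. This does not increase $B$, and it divides $C_\rS$ by at most $1+\xi$. Let $\xi\to0$.

For a staircase, take increasing finite subsets of $R$, each containing $1$, whose union is dense in $R$ and includes the right endpoint of every complementary interval. Their staircases converge to $f$ almost everywhere, so $B$ and $C_\rM$ converge. When $f=c_i$ on $(c_{i+1},c_i]$, direct integration gives \eqref{eq:kM}.
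\end{proof}

\subsection{Programming the Size Law}

\begin{lemma}[Programming a profile]\label{lem:program}
Every nondecreasing left-continuous $F:(0,\rho]\to(0,1]$ with $F(\rho)=1$ is the profile of a size law of mean $\rho$.
\end{lemma}

\begin{proof}
Assign position $t$ the age $a(t)=\int_t^\rho du/F(u)$. Set $\Pr[X>a(t)]=F(t)$, and set $\Pr[X>a]=0$ for $a\ge a(0+)$. If $a(0+)=\infty$ then $F(0+)=0$, so this is a valid tail function. Its integral beyond $a(t)$ is $t$.
\end{proof}

Multiplying $F$ by $\delta$ below some position is our form of the rare branch of~\cite{V}. It makes survival to that position $\delta$ times as likely, stretches the residual size by $1/\delta$, and leaves the load unchanged.

Fix a block that is a plateau or takes finitely many values, and fix $n\ge2$. Put $\varepsilon=\gamma^n$, $t_j=\rho\gamma^j$ for $0\le j\le n$, and $t_{n+1}=0$. Call $(t_{j+1},t_j]$ \emph{level} $j$. For small $\delta>0$, define
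\[
F(ct_j)=\delta^jf(c)\,c^\delta\quad(j<n,\ \gamma<c\le1),\qquad F(t)=\delta^nt/t_n\quad(t\le t_n).
\]
This function has finitely many jumps, all upward. At each jump point $w$, replace $\mu$ on the \emph{ramp} $[w,w+\delta^2]$ by its linear interpolant. For small $\delta$, the function $\mu$ increases on each ramp, and $F$ is a continuous profile. We call the resulting law the \emph{cascade}. The cascade of a plateau is IMRL.

\subsection{The Two Costs on a Cascade}

The comparison policy serves the lowest-numbered occupied level, in arrival order within that level. It uses only ages, so it is online.

\begin{lemma}\label{lem:cmp}
On the cascade, $\limsup_{\delta\to0}N_\opt\le nB(f)+2$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:soap} to the comparison policy. A job that finishes in level $j$ has mean response time
\[
\frac{W_j}{\hat t_j\,\hat t_{j+1}}+\frac X{\hat t_j},\qquad W_j=\int_{t_{j+1}}^\rho\frac{t-t_{j+1}}{F(t)}\,dt .
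\]
Such jobs have probability at most $\delta^j$. Their contribution to $\E[X]$ is at most $\delta^ja(t_j)+t_j-t_{j+1}$.

Earlier levels and ramps contribute $O(\delta)$ to $\delta^ja(t_j)$ and to $\delta^jW_j$. So $\delta^ja(t_j)\to0$, and for $j<n$,
\[
\delta^jW_j\to t_j^2\int_\gamma^1\frac{c-\gamma}{f(c)}\,dc .
\]
Since $\hat t\ge t$, level $j<n$ costs at most $B(f)+o(1)$. For the last level, $\delta^nW_n\to t_n^2$ and $t_n\le\varepsilon$, so its cost is at most $2+o(1)$.
\end{proof}

\begin{lemma}\label{lem:rule}
On the cascade, $\liminf_{\delta\to0}N_\pi\ge(n-O_\gamma(1))\,C_\pi(f)$ for $\pi=\rS$. The same holds for $\pi=\rM$ if $f$ is a staircase.
\end{lemma}

\begin{proof}
Fix $1\le j<n$. For small $\delta$ we have $\mu\le\mu(\rho)$ throughout level $j$, so Lemma~\ref{lem:cost}(b) applies there. Write $t=ct_j$, and measure priorities in units of $\delta^j/t_j$.

As $\delta\to0$, for almost every $c$ we have $\mu(t)\to f(c)/c$ and $\tmu(t)\to1$. On earlier levels $\mu\to\infty$, except on the ramp at $t_j$. Also $\mu(t_j)=1$ and $\mu(t_{j+1})\to0$. Therefore $s_\theta\to t_{j+1}$ for $0<\theta<1$, and $s_\theta\to t_j$ for $\theta>1$.

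Each term of $U_\pi$ with $s\ge t_{j+1}$ is at least $(1+\varepsilon/t_{j+1})^{-2}$ times its value at $\varepsilon=0$. At $\varepsilon=0$ we have $g=(2t-\sigma)/s$. We compute the limits of these values, with $U_\pi$ in the same units as the priorities.

The priorities $\theta<1$ contribute $2c/\gamma-1$ for both rules.

For SERPT and $1<\theta<f(c)/c$, we have $g=c+(t-\sigma)/t_j+o(1)$. For almost every $\theta$, the ratio $(t-\sigma)/t_j$ tends to the length of
\[
\bigl\{u\in(\gamma,c):\ \inf_{u\le w\le c}f(w)/w\ge\theta\bigr\}.
\]
Integrating over these $\theta$ gives $f-c+A(c)$.

For M-SERPT, let $c$ lie inside a step of the staircase and off the ramps. Because of the factor $c^\delta$, the minimum $\tmu(t)$ is attained only at the position $f(c)t_j$. The last term of $U_\rM$ therefore contributes $(f-c)/f$. On a plateau that term is zero, which is the same value.

By Fatou's lemma, level $j$ contributes at least $(1+\varepsilon/t_{j+1})^{-2}C_\pi(f)-o(1)$. Finally, $\sum_{j<n}\varepsilon/t_{j+1}\le(1-\gamma)^{-2}$, so these factors sum to $n-O_\gamma(1)$.
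\end{proof}

\begin{proposition}\label{prop:lower}
The ratios of M-SERPT and SERPT are at least $\kappa_\rM$ and $\kappa_\rS$. Over IMRL laws, the ratios of all three rules are at least $\kappa_\FB$.
\end{proposition}

\begin{proof}
Divide the bound of Lemma~\ref{lem:rule} by that of Lemma~\ref{lem:cmp}, let $n\to\infty$, and use Lemma~\ref{lem:finite}. For IMRL laws use plateaus, noting that $N_\FB\ge N_\rM$ by Lemma~\ref{lem:cost}(a,c).
\end{proof}

\section{Matching Upper Bounds}

Now let $F$ be any profile, and let $H$ be its greatest convex minorant on $[0,\rho]$. Since $F$ is lower semicontinuous, the \emph{contact set} $\{H=F\}$ is closed and contains $0$ and $\rho$. On each complementary interval, called a \emph{gap}, $H$ is affine. Write $t^-\le t\le t^+$ for the contact points nearest to $t$.

The function $H(t)/t$ is positive and nondecreasing. Hence $\tmu(w)=\mu(w)$ at every contact point $w$. Define
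\begin{equation}\label{eq:G}
G(w)=\int_0^w\frac{H'(u)}{\hat u^2}\,du=\frac{H(w)}{\hat w^2}+2\int_0^w\frac{H(u)}{\hat u^3}\,du .
\end{equation}

\subsection{Bounding the Optimal Policy}

\begin{lemma}\label{lem:lip}
For $h>0$ and $0<w\le\rho$, we have $\int_0^w(1-F_h/F)\,dt\le F(w)/(2h)$.
\end{lemma}

\begin{proof}
The function $F_h$ is nondecreasing and $h$-Lipschitz, with $F_h(0)=0$ and $F_h\le F$. Where $F_h(t)<F(t)$, the minimizer is smaller than $t$, so the left derivative of $F_h$ is $h$. The integral is therefore at most
\[
\frac1h\int_0^w\Bigl(1-\frac{F_h}{F(w)}\Bigr)F_h'\,dt\le\frac{F(w)}{2h}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:opt}
We have $N_\opt\ge\int_0^\rho J/F\,dt-\int_0^\rho\Delta\,dt$, where
\[
J(t)=\frac{F(t)-F(t^+)}{\varepsilon+t^+}+\hat t\,G(t^+),\qquad
\Delta(t)=\frac{F(t^-)}{2H'(t)\,\hat t^2}\le\frac1{2\hat t}.
\]
\end{lemma}

\begin{proof}
Put $K(\theta)=\int_0^\rho F_\theta/F\,dt$. Then $K(0)=0$ and $K(\infty)=\rho$, and the inner integral in Theorem~\ref{thm:wine} is $K'(\theta)$ almost everywhere. The point $u_\theta(\rho)$ minimizes $H(u)-\theta u$. So for almost every $\theta$,
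\[
\frac1{\varepsilon+u_\theta(\rho)}=1+\int_0^\rho\mathbf 1[H'(u)>\theta]\,\frac{du}{\hat u^2}.
\]
It follows that $N_\opt\ge\rho+\int_0^\rho K(H'(u))\,du/\hat u^2$.

Let $\ell_u$ be the tangent to $H$ at $u$. Since $F\ge\ell_u$, we have $F_{H'(u)}\ge\ell_u$. Use this above $u^-$, and use Lemma~\ref{lem:lip} below $u^-$:
\[
K(H'(u))\ge u^--\frac{F(u^-)}{2H'(u)}+\int_{u^-}^\rho\frac{\ell_u(t)}{F(t)}\,dt .
\]
The middle term produces $\Delta$. For the other terms, exchange the integrals, noting that $t>u^-$ is equivalent to $u<t^+$. The coefficient of $dt/F(t)$ is
\[
F(t)\Bigl(1+\int_{t^+}^\rho\frac{du}{\hat u^2}\Bigr)+\int_0^{t^+}\frac{H(u)+H'(u)(\hat t-\hat u)}{\hat u^2}\,du .
\]
This is $J(t)$, because $H/\hat u^2-H'/\hat u=-(H/\hat u)'$. The bound on $\Delta$ follows from $F(t^-)\le H(t)\le tH'(t)$.
\end{proof}

Fix $\kappa\ge2$ and $\pi\in\{\rS,\rM\}$. Lemmas~\ref{lem:cost} and~\ref{lem:opt} give
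\begin{equation}\label{eq:D}
\kappa N_\opt-N_\pi\ge\int_0^\rho D(t)\,dt,\qquad D:=\frac{\kappa J-U_\pi}{F}-\kappa\Delta .
\end{equation}
We bound this integral on the contact set and on each gap separately.

\subsection{The Contact Set}

\begin{lemma}\label{lem:Q}
At every contact point $w$, we have $Q(w)\le2G(w)-2F(w)/\hat w^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:G}, the claim is $\int_0^wu\tmu/\hat u^3\,du\le2\int_0^wH/\hat u^3\,du$. On the contact set, $u\tmu(u)=H(u)$. On a gap $(\alpha,\beta)$,
\[
u\tmu(u)\le\frac{uF(\beta)}\beta\le\frac{\hat uF(\beta)}{\hat\beta},\qquad
2H(u)\ge\frac{2F(\beta)(u-\alpha)}{\beta-\alpha}.
\]
Integrated over the gap against $du/\hat u^3$, the two right-hand sides both give $F(\beta)(\beta-\alpha)/(\hat\alpha\hat\beta^2)$.
\end{proof}

\begin{lemma}\label{lem:contact}
We have $D\ge0$ almost everywhere on the contact set.
\end{lemma}

\begin{proof}
At a contact point, $J=\hat tG$. By \eqref{eq:Q} and Lemma~\ref{lem:Q},
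\[
U_\pi=F/\hat t+\hat tQ\le2\hat tG-F/\hat t .
\]
Since $G\ge F/\hat t^2$, we obtain $D\ge(\kappa-1)/\hat t-\kappa/(2\hat t)\ge0$.
\end{proof}

\subsection{From Gaps to Blocks}

Fix a gap $(\alpha,\beta)$. The quantity $D\,dt$ is unchanged if positions and $\varepsilon$ are scaled by one constant and $F$ by another. We may therefore assume $\hat\beta=F(\beta)=1$. Put
\[
\gamma=\hat\alpha,\qquad c=\hat t\in(\gamma,1],\qquad y=F(\alpha).
\]
Then $\varepsilon\le\gamma$, $\beta=1-\varepsilon$, $\mu(\beta)=1/\beta$, and $y\le\alpha/\beta\le\gamma$. Within the gap we regard $F$, $\mu$, and $\tmu$ as functions of $c$. Write
\[
q_0=2c/\gamma-1,\qquad q=g(t,\alpha,\alpha)=q_0-\varepsilon c/\gamma^2,\qquad J_0=c/\gamma-1+F .
\]
We will use $q_0\le c^2/\gamma^2$. The local costs of the two rules are
\[
E_\rM=\tmu q+\frac{F-t\tmu}{\hat s_{\tmu+}},\qquad
E_\rS=\min(\mu,1/\beta)\,q+\int_{1/\beta}^{\max(\mu,1/\beta)}g(t,s_\theta(t),\beta)\,d\theta .
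\]

The first lemma removes the interaction with the other gaps.

\begin{lemma}\label{lem:gap}
\[
\int_\alpha^\beta D\,dt\ge\int_\gamma^1\frac{\kappa J_0-E_\pi}F\,dc-\frac\kappa2\gamma(1-\gamma)\,\mathbf 1[\gamma>\tfrac12].
\]
\end{lemma}

\begin{proof}
Split the integral defining $U_\pi$ according to $\theta$. For $\theta\le\mu(\alpha)$ we have $s_\theta(t)=s_\theta$, and \eqref{eq:Q} shows that these priorities contribute $\mu(\alpha)q+cQ(\alpha)$. For $\theta>\mu(\alpha)$, both $s_\theta$ and $s_\theta(t)$ are at least $\alpha$, so $g\le q$. For $\theta>1/\beta$ we also have $s_\theta\ge\beta$. Together with Lemma~\ref{lem:Q}, this gives
\[
U_\pi\le E_\pi+cQ(\alpha)\le E_\pi+2c\bigl(G(\alpha)-y/\gamma^2\bigr).
\]

The slope of $H$ on the gap is $(1-y)/(1-\gamma)\ge1$. Hence $G(\beta)=G(\alpha)+(1-y)/\gamma$, and
\[
J=J_0+c\bigl(G(\alpha)-y/\gamma\bigr),\qquad \int_\alpha^\beta\Delta\,dt\le\frac{y(1-\gamma)}{2\gamma}.
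\]
Since $\kappa\ge2$ and $G(\alpha)\ge y/\gamma^2$,
\[
\kappa J-U_\pi\ge\kappa J_0-E_\pi+\kappa cy(1-\gamma)/\gamma^2 .
\]
Divide by $F\le1$ and integrate. The last term, minus $\kappa\int\Delta$, is at least
\[
\frac{\kappa y(1-\gamma)(1-\gamma-\gamma^2)}{2\gamma^2}.
\]
This is nonnegative for $\gamma\le\frac12$. It is always at least $-\kappa\gamma(1-\gamma)/2$, because $y\le\gamma$ and $1-\gamma\ge0$.
\end{proof}

The next two lemmas eliminate $\varepsilon$ and replace the gap by a block.

\begin{lemma}\label{lem:blockM}
Some staircase $f$ satisfies $\int_\gamma^1(\kappa J_0-E_\rM)/F\,dc\ge\kappa B(f)-C_\rM(f)$. If the law is IMRL, $f$ can be taken to be the plateau.
\end{lemma}

\begin{proof}
Let $R$ consist of $\gamma$ and the points of $(\gamma,1]$ at which $\mu=\tmu$. It is closed because $\mu$ is lower semicontinuous. Put $x=x(c)=\min(R\cap[c,1])$. Then $\tmu(c)=\mu(x)$, and so $\hat s_{\tmu+}\ge x$.

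Put $v=\varepsilon+F/\tmu$. From $t\tmu\le F(c)\le F(x)$ we get $c\le v\le x$. From $\tmu\le1/\beta$ we get $F\le(v-\varepsilon)/\beta\le v$. Now
\[
\frac{E_\rM}F\le\frac1x+\frac{q-t/x}{v-\varepsilon}\le\frac1x+\frac{q_0-c/x}{v}.
\]
The second inequality rearranges to $q_0-c/x\le v(c/\gamma^2-1/x)$. This holds because $v\ge c$, $c/\gamma^2\ge1/x$, and $q_0\le c^2/\gamma^2$. Using $F\le v$ in $J_0/F$, we conclude that
\[
\frac{\kappa J_0-E_\rM}F\ge\kappa-\frac1x+\frac Lv,\qquad L:=(\kappa-2)\frac c\gamma-\kappa+1+\frac cx .
\]

Set $f(c)=x$ where $L>0$, and $f(c)=c$ elsewhere. Since $c\le v\le x$, replacing $v$ by $f(c)$ does not increase the right-hand side. In both cases the result is
\begin{equation}\label{eq:psi}
\kappa-\frac{\kappa-(\kappa-2)c/\gamma}{f}+\frac c{f^2},
\end{equation}
which is the integrand of $\kappa B(f)-C_\rM(f)$.

On each complementary interval of $R$, the quantity $L$ increases with $c$. So $f$ is the staircase of the closed set $R\cup\{L\le0\}$. Under IMRL we have $R=[\gamma,1]$.
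\end{proof}

\begin{lemma}\label{lem:blockS}
The block $f(c)=\max(F(c),c)$ satisfies $\int_\gamma^1(\kappa J_0-E_\rS)/F\,dc\ge\kappa B(f)-C_\rS(f)$.
\end{lemma}

\begin{proof}
We compare the integrands. Since $F\le f$, the term $J_0/F$ is at least the integrand of $B(f)$. It remains to show that $E_\rS/F$ is at most the integrand of $C_\rS(f)$.

\emph{Case $F(c)\le c$.} Here $E_\rS\le\mu q$, so $E_\rS/F\le q/(c-\varepsilon)\le q_0/c$. The last step is equivalent to $q_0\le c^2/\gamma^2$. This suffices, because $f(c)=c$ and $A(c)=0$.

\emph{Case $F(c)>c$.} Here $\mu>1/\beta$ and $g(t,\sigma,\beta)=t+\beta(t-\sigma)$. Put $z(u)=\inf_{[u,c]}\mu$. For $\theta>1/\beta$, the difference $t-s_\theta(t)$ is the length of $\{u\in(\gamma,c):z(u)\ge\theta\}$. Thus
\[
E_\rS=\frac q\beta+F-\frac t\beta+\int_\gamma^c(\beta z(u)-1)_+\,du .
\]
Let $\nu(u)=\inf_{u\le w\le c}f(w)/w\ge1$. For $w\ge u$ we have $f(w)/w\ge\mu(w)(1-\varepsilon/u)$, so $\nu(u)\ge z(u)(1-\varepsilon/u)$. Also $z(u)\le\mu(c)\le1/(c-\varepsilon)$. Therefore
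\[
\beta z(u)-\nu(u)\le z(u)\,\frac{\varepsilon(1-u)}u\le\frac{\varepsilon(1-\gamma)}{\gamma(c-\varepsilon)} .
\]
Since $(c-\gamma)/(c-\varepsilon)\le(1-\gamma)/\beta$, the integral in $E_\rS$ is at most $A(c)+\varepsilon(1-\gamma)^2/(\gamma\beta)$. Substituting,
\[
\beta\bigl[E_\rS-(q_0+F-c+A(c))\bigr]
\le\varepsilon\Bigl[q_0-\frac c{\gamma^2}+1-c+\frac{(1-\gamma)^2}\gamma\Bigr]
=\frac{\varepsilon(1-\gamma)^2(\gamma-c)}{\gamma^2}\le0 .\qedhere
\]
\end{proof}

Blocks with $\gamma>\frac12$ have enough slack to pay for the error term in Lemma~\ref{lem:gap}.

\begin{lemma}\label{lem:narrow}
If $\gamma>\frac12$, then every block satisfies $\kappa B(f)-C_\pi(f)\ge\frac\kappa2\gamma(1-\gamma)$.
\end{lemma}

\begin{proof}
The numerator in the integrand of $C_\pi$ is at most $2c/\gamma-1+2(f-c)$. For $\rS$ this follows from \eqref{eq:A}, and for $\rM$ from $f>\frac12$. So the integrand of $\kappa B-C_\pi$ is at least
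\[
\kappa-2+(2c-1)/f\ge\kappa-2+2c-1 .
\]
Its integral is at least $(1-\gamma)(\kappa-2+\gamma)$. Finally, $\kappa-2+\gamma\ge\kappa\gamma/2$ because $\kappa\ge2$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:M}, \ref{thm:F}, and~\ref{thm:S}}

\begin{proof}
The enclosures are proved in Appendix~\ref{app:num}; in particular, all three constants exceed $2$. Proposition~\ref{prop:lower} gives the lower bounds on the ratios.

For the upper bounds, take $\pi\in\{\rM,\rS\}$ and $\kappa=\kappa_\pi$. Lemma~\ref{lem:blockM} or Lemma~\ref{lem:blockS} assigns each gap a block $f$. If $\gamma\le\frac12$, then $\kappa B(f)-C_\pi(f)\ge0$ by the definition of $\kappa_\pi$ and Lemma~\ref{lem:finite}. If $\gamma>\frac12$, then Lemma~\ref{lem:narrow} applies. In either case Lemma~\ref{lem:gap} shows that $D$ has nonnegative integral over the gap. Lemma~\ref{lem:contact} covers the contact set. By \eqref{eq:D},
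\[
N_\pi\le\int_0^\rho\frac{U_\pi}F\,dt\le\kappa_\pi N_\opt .
\]

For an IMRL law, take $\pi=\rM$. Only plateaus arise, so the same argument works with $\kappa=\kappa_\FB$. By Lemma~\ref{lem:cost}, the integral $\int U_\rM/F\,dt$ bounds the costs of all three rules.
\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was produced by an AI model. All numerical evaluations are in Appendix~\ref{app:num} and can be checked with a calculator.

\appendix
\section{Numerical Enclosures for the Three Constants}\label{app:num}

\paragraph{Lower enclosures.}
Take the staircase with $f(c)=c$ on $(\gamma,s]$ and $f(c)=1$ on $(s,1]$. Integration gives
\begin{align*}
B&=\frac{1-s^2}{2\gamma}+\frac s\gamma-1+s-\gamma-\ln\frac s\gamma,\\
C_\rM&=(1-s^2)\Bigl(\frac1\gamma-\frac12\Bigr)+\frac{2s}\gamma-2-\ln\frac s\gamma,\\
C_\rS&=\frac{1-s^2}\gamma+s\ln s+\frac{2s}\gamma-2-\ln\frac s\gamma .
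\end{align*}
The following choices give the three lower enclosures. Values are rounded to five decimals.
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
Constant & $(\gamma,s)$ & Cost & $B$ & Ratio\\
\midrule
$\kappa_\FB$ & $(1/13,\,1)$ & $21.43505$ & $10.35813$ & $2.06939$\\
$\kappa_\rM$ & $(1/14,\,1/2)$ & $20.17909$ & $9.73266$ & $2.07334$\\
$\kappa_\rS$ & $(1/15,\,2/5)$ & $20.44172$ & $9.84157$ & $2.07708$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{The bound $\kappa_\FB\le2.07$.}
On the plateau,
\[
Z(\gamma):=2.07B-C_\rM=2+0.07/\gamma-2.07\gamma+1.07\ln\gamma .
\]
The derivative $Z'$ has the sign of $-2.07\gamma^2+1.07\gamma-0.07$, whose zeros are $0.07684\ldots$ and $0.4400\ldots$. So $Z$ decreases, then increases, then decreases to $Z(1)=0$. Its value at the first zero exceeds $0.006$. Hence $Z\ge0$.

\paragraph{The bound $\kappa_\rM\le2.077$.}
Let $d=0.0385$, $\kappa=2+2d$, and $b=2d/\gamma$. Put $s=\kappa/(2+b)\in[\gamma,1]$. Minimize \eqref{eq:psi} over $0<f\le1$. The minimum is $\kappa-(\kappa-bc)^2/(4c)$ for $c\le s$, and $(b+1)c$ for $c\ge s$. Integrating,
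\[
\kappa B-C_\rM\ge Z(\gamma):=2+d+\frac d\gamma-2(1+d)\gamma-(1+d)^2\ln\frac{1+d}{\gamma+d}.
\]
We have $Z(1)=0$ and
\[
\gamma^2(\gamma+d)Z'(\gamma)=-2(1+d)\gamma^3+(1-d^2)\gamma^2-d\gamma-d^2 .
\]
By Descartes' rule, $Z'$ has at most two positive zeros. Since $Z'(0.069)<0<Z'(0.071)$ and $Z'(1)<0$, the only local minimum of $Z$ in $(0,1)$ lies in $[0.069,0.071]$. On that interval $|Z'|<0.4$, and $Z(0.07)>0.007$. Hence $Z\ge0$ on $(0,1]$.

\paragraph{The bound $\kappa_\rS\le2.1$.}
Let $k=1.1$, $\eta=1-\gamma$, $V=k-\eta^2$, and $b=V/\gamma$. Then $k/b\in[\gamma,1]$. By \eqref{eq:A}, the integrand of $2.1B-C_\rS$ is at least $k-\eta+(bc-k)/f$. Over $c\le f\le1$, this is smallest at $f=c$ when $c\le k/b$, and at $f=1$ otherwise. Integrating,
\[
2.1B-C_\rS\ge Z(\gamma):=k\eta-k\ln\frac kV+\frac{\eta^2(k-\eta)^2}{2\gamma V}.
\]

Suppose $\gamma\ge0.3$. The inequality $-\ln(1-x)\le x+x^2/(2(1-x))$ gives $k\ln(k/V)\le\eta^2+\eta^4/(2V)$. Also $(k-\eta)^2/\gamma\ge0.2+\gamma\ge\eta^2$. Thus $Z\ge\eta(k-\eta)>0$.

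Suppose $\gamma\le0.3$. The tangent bound $\ln x\le x/4+\ln4-1$ gives $k\ln(k/V)\le0.3025/V+0.425$. Therefore
\begin{align*}
2\gamma VZ&\ge0.01-0.29\gamma+3.09\gamma^2-7.55\gamma^3+3.2\gamma^4\\
&=(0.1-1.5\gamma+2.5\gamma^2)^2+0.01\gamma+\gamma^2(0.34-0.05\gamma-3.05\gamma^2)>0 .
\end{align*}

\end{document}
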